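\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newcommand{\AL}{\mathbf{AL}}
\newcommand{\As}{\mathcal{A}_{\mathbf s}}
\newcommand{\At}{\mathcal{A}_{\mathbf t}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bt}{\mathrm{bt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lto}{\multimap}

\begin{document}

\begin{frontmatter}

\title{Soundness of Parametrised Functional Interpretations\\ via a Four-Move Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the soundness theorem of Dinis and Oliva for their
parametrised functional interpretation of affine logic. A sequent has closed
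witnessing terms exactly when the second player can win, by any strategy
whatever, a game of four moves played with open terms. Once this is known, the
induction on derivations needs no $\lambda$-abstraction, and no separate check
that the extracted terms lie in the domain of witnesses.
\end{abstract}

\begin{keyword}
functional interpretations \sep soundness \sep affine logic \sep games
\MSC 03F07 \sep 03F10 \sep 03F52
\end{keyword}

\end{frontmatter}

\section{Introduction}

G\"odel's Dialectica interpretation \cite{Godel} is the oldest member of a
family that now includes modified realizability \cite{Kreisel}, the
Diller--Nahm interpretation \cite{DN}, the bounded functional interpretation
\cite{BFI} and the Herbrandized interpretations \cite{BBS}. Each has a
soundness theorem, which turns proofs into witnessing terms. Can these theorems
be proved all at once? And must the terms be built along the way?

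The first question was taken up by Oliva \cite{Oliva06}, and later work traced
the differences between interpretations to the treatment of the exponential of
linear logic \cite{Oliva08,FO11}. Dinis and Oliva \cite{DO,DO21} brought in the
bounded and Herbrandized variants by making the interpretation of predicate
symbols a further parameter. Their framework rests on a soundness theorem for
affine logic \cite[Theorem 2.7]{DO}, which is the subject of this paper.

Their proof, like that of \cite{FO11}, constructs closed terms for the
conclusion of each rule from those for its premises. The new terms must lie in
a prescribed domain $\W$, and they are verified by substituting into the
induction hypotheses. For instance, the left rule for implication calls for the
term $\gamma u(g(au)(bw(f(au))z))$. Formulations with open terms, as in
\cite[Section 7.4]{SW} and in Xu's recent framework \cite{Xu}, omit the outer
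abstractions, but carry the terms and their variable conditions through the
induction. Categorical proofs \cite{dePaiva} package the terms as morphisms.
The uniform interpretation of \cite{FO25} refers its propositional rules back
to the Diller--Nahm proof.

We use a different induction hypothesis. Writing $|A|^x_y$ for the
interpretation of $A$, we ask of a sequent $\Gamma \vdash A$ only that
\[
\forall x\ \exists a\ \forall w\ \exists y\quad
\bigl(\,|\Gamma|^x_y \vdash |A|^a_w \text{ is provable}\,\bigr),
\]
where the quantifiers belong to the metatheory and range over open terms.
Nothing is said about how $a$ and $y$ depend on the earlier choices. The key
observation is that this loses nothing. The universal quantifiers can be
instantiated with \emph{variables}, and abstracting the replies gives closed
witnessing terms. This one lemma does the abstraction and the checking of $\W$
for all rules together. Cut becomes a chaining of quantifiers, and most of the
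remaining work is a table with six rows.

The ingredients are old. The prefix $\forall\exists\forall\exists$ is the usual
motivation for G\"odel's clause for implication (see \cite{AF}), and it is
reflected in Hofstra's decomposition of the Dialectica construction into two
quantifier completions \cite{Hofstra}. Interpreted formulas are read as games
in \cite{Oliva08,FO11}. Over sets, passing from replies to functions is the
axiom of choice (compare \cite{BJP}); for terms we use combinatory completeness
instead. Treating implication by currying, and reducing rules to a few basic
sequents, are standard in categorical semantics \cite{dePaiva}. What is new, to
our knowledge, is the use of the non-uniform statement above as the invariant
of a soundness proof.

Section \ref{sec-setting} recalls the interpretation and states the theorem,
and Section \ref{sec-sound} proves it. We read the hypotheses as the proof in
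\cite{DO} uses them. This is slightly more than is displayed there, and the
displayed version alone is false (Remark \ref{rem-hyp}). Numbering and comments
refer to the arXiv version of May 2020.

\subsection{Intuitionistic affine logic and theories}

Formulas are built from atoms and $\bot$ by $\otimes$, $\lto$, $!$, $\forall$
and $\exists$. Table \ref{rules} lists the rules of $\AL$. An
\emph{$\AL$-theory} adds sequents as non-logical axioms. As usual, provability
is closed under substitution of terms for variables.

\begin{table}[t]
\[
\begin{array}{c}
\dfrac{}{A \vdash A}\,(\mathrm{id}) \qquad
\dfrac{}{\Gamma, \bot \vdash A}\,(\mathrm{efq}) \qquad
\dfrac{\Gamma \vdash B}{\Gamma, A \vdash B}\,(\mathrm{wkn}) \\[5mm]
\dfrac{\Gamma \vdash A \quad \Delta, A \vdash B}{\Gamma, \Delta \vdash B}\,(\mathrm{cut}) \qquad
\dfrac{\Gamma, A, B, \Delta \vdash C}{\Gamma, B, A, \Delta \vdash C}\,(\mathrm{per}) \\[5mm]
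\dfrac{\Gamma \vdash A \quad \Delta \vdash B}{\Gamma, \Delta \vdash A \otimes B}\,(\otimes\mathrm{R}) \qquad
\dfrac{\Gamma, A, B \vdash C}{\Gamma, A \otimes B \vdash C}\,(\otimes\mathrm{L}) \\[5mm]
\dfrac{\Gamma, A \vdash B}{\Gamma \vdash A \lto B}\,({\lto}\mathrm{R}) \qquad
\dfrac{\Gamma \vdash A \quad \Delta, B \vdash C}{\Gamma, \Delta, A \lto B \vdash C}\,({\lto}\mathrm{L}) \\[5mm]
\dfrac{\Gamma \vdash A}{\Gamma \vdash \forall z A}\,(\forall\mathrm{R}) \qquad
\dfrac{\Gamma, A[t/z] \vdash B}{\Gamma, \forall z A \vdash B}\,(\forall\mathrm{L}) \\[5mm]
\dfrac{\Gamma \vdash A[t/z]}{\Gamma \vdash \exists z A}\,(\exists\mathrm{R}) \qquad
\dfrac{\Gamma, A \vdash B}{\Gamma, \exists z A \vdash B}\,(\exists\mathrm{L}) \\[5mm]
\dfrac{\Gamma, {!A}, {!A} \vdash B}{\Gamma, {!A} \vdash B}\,(\mathrm{con}) \qquad
\dfrac{{!\Gamma} \vdash A}{{!\Gamma} \vdash {!A}}\,({!\mathrm{R}}) \qquad
\dfrac{\Gamma, A \vdash B}{\Gamma, {!A} \vdash B}\,({!\mathrm{L}})
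\end{array}
\]
\caption{The rules of $\AL$. In $(\forall\mathrm{R})$ and
$(\exists\mathrm{L})$, $z$ is not free in the conclusion.}
\label{rules}
\end{table}

\begin{notation}
A single letter may stand for a tuple of variables, terms or types, and
$\varepsilon$ is the empty tuple. If $f = f_1,\dots,f_n$, then $fx$ is
$f_1x,\dots,f_nx$, each $f_i$ being applied to all of $x$. Tuples of function
types and $\lambda$-abstractions are read likewise.
\end{notation}

\section{Parametrised Interpretation of $\AL$}
\label{sec-setting}

Fix a source $\AL$-theory $\As$ and a target $\AL$-theory $\At$. The framework
of \cite{DO} consists of the following data and assumptions. All sequents
displayed in them are to be provable in $\At$.

\begin{itemize}
\item[(A1)] $\At$ extends the affine theory $\AL^\omega$ of finite types. We use
only that it has simply typed terms, with combinators $\mathrm K$ and
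$\mathrm S$, and that convertible terms are interchangeable in formulas.
Abstraction is defined from $\mathrm K$ and $\mathrm S$, so that
$(\lambda x.t)x$ converts to $t$.

\item[(A2)] The language of $\As$ is part of that of $\At$. Each predicate
symbol of $\As$ is declared \emph{computational} or \emph{non-computational}.
We count $\bot$ as non-computational.

\item[(A3)] Each computational $P$ has a type $\wt(P)$ and a formula
$z \prec^P a$ of $\At$, where $a$ has type $\wt(P)$.

\item[(A4)] Each type has a formula $\W(x)$ of $\At$, and
\[
\vdash \W(\mathrm K), \qquad \vdash \W(\mathrm S), \qquad
\W(f), \W(x) \vdash \W(fx).
\]
A closed term $t$ is \emph{in $\W$} if $\vdash \W(t)$. For tuples,
$\W(x_1,\dots,x_n)$ is the tensor product of the $\W(x_i)$. Thanks to
weakening, the hypothesis ${!\W(x_1,\dots,x_n)}$ is interchangeable with the
list ${!\W(x_1)},\dots,{!\W(x_n)}$.

\item[(A5)] Each tuple of types $\tau$ has a tuple of bounding types
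$\bt(\tau)$. For a formula $\varphi$ of $\At$, variables $y$ of types $\tau$
and terms $b$ of types $\bt(\tau)$, there is a formula
$\forall y \sqsubset b\ \varphi$ in which $y$ is bound. It satisfies:
\begin{itemize}
\item[(Q$_1$)] if ${!\W(v)}, \varphi_1,\dots,\varphi_n \vdash \psi$, and $v$ is
disjoint from $y$, then
\[
{!\W(v)},\ \forall y \sqsubset b\ \varphi_1,\ \dots,\
\forall y \sqsubset b\ \varphi_n \vdash \forall y \sqsubset b\ \psi;
\]
\item[(Q$_2$)] $\vdash \forall y \sqsubset b\ {!\W(y)}$.
\end{itemize}
Moreover there are tuples of closed terms $\eta$, $\sqcup$, $\circ$ in $\W$,
which may depend on $\varphi$ and on the types, such that, for $w$ not free in
$\varphi$:
\begin{itemize}
\item[(C$_\eta$)] ${!\W(y')},\ {!\forall y \sqsubset \eta y'\ \varphi}
\vdash \varphi[y'/y]$;
\item[(C$_\sqcup$)] ${!\W(b,b')},\ {!\forall y \sqsubset (b \sqcup b')\ \varphi}
\vdash (\forall y \sqsubset b\ \varphi) \otimes (\forall y \sqsubset b'\ \varphi)$;
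\item[(C$_\circ$)] ${!\W(f,c)},\ {!\forall y \sqsubset (f \circ c)\ \varphi}
\vdash \forall w \sqsubset c\ {!\forall y \sqsubset fw\ \varphi}$.
\end{itemize}
\end{itemize}

As the notation suggests, the formulas $z \prec^P a$, $\W(x)$ and
$\forall y \sqsubset b\ \varphi$ have no hidden free variables and commute with
substitution.

\begin{definition}[Parametrised $\AL$-interpretation, \cite{DO}]
For $A$ in $\As$, the formula $|A|^x_y$ of $\At$, with \emph{witnesses} $x$ and
\emph{counter-witnesses} $y$, is defined as follows. On atoms,
$|P(t)|^a_\varepsilon$ is $t \prec^P a$ if $P$ is computational, and
$|P(t)|^\varepsilon_\varepsilon$ is $P(t)$ otherwise. Then
\[
\begin{array}{rclcrcl}
|A \otimes B|^{x,v}_{y,w} & :\equiv & |A|^x_y \otimes |B|^v_w & \quad &
|\forall z A|^x_y & :\equiv & \forall z\, |A|^x_y \\[2mm]
|A \lto B|^{f,g}_{x,w} & :\equiv & |A|^x_{gxw} \lto |B|^{fx}_w & &
|\exists z A|^x_y & :\equiv & \exists z\, |A|^x_y \\[2mm]
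|{!A}|^x_b & :\equiv & {!\forall y \sqsubset b\ |A|^x_y}.
\end{array}
\]
These clauses determine the types $\tau^+_A$ of the witnesses and $\tau^-_A$ of
the counter-witnesses. For a context $\Gamma$ we interpret each formula
separately and concatenate the tuples. A type is \emph{relevant} if it is a
component of some $\tau^+_A$ or $\tau^-_A$.
\end{definition}

\begin{definition}[Adequate parameters]
The parameters are \emph{adequate for the interpreted formulas} if
\textup{(A1)--(A5)} hold, where the conditions \textup{(C)} are required only
for $\varphi \equiv |A|^x_y$, and \textup{(Q$_1$)} only when each of
$\varphi_i$, $\psi$ is ${!\W(y)}$ or an instance of an interpreted formula;
and if
\begin{itemize}
\item[\textup{(W$_0$)}] every relevant type has a closed term in $\W$.
\end{itemize}
\end{definition}

\begin{definition}[Witnessable sequents, \cite{DO}]
A sequent $\Gamma \vdash A$ of $\As$ is \emph{witnessable} if there are tuples
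$\alpha$, $\gamma$ of closed terms in $\W$ such that, for fresh variables $x$
and $w$, the theory $\At$ proves its \emph{witnessing sequent}
\[
{!\W(x,w)},\ |\Gamma|^x_{\gamma x w} \vdash |A|^{\alpha x}_w .
\]
\end{definition}

\begin{theorem}[{Soundness, \cite[Theorem 2.7]{DO}}]\label{thm-sound}
Suppose that the parameters are adequate for the interpreted formulas and that
the non-logical axioms of $\As$ are witnessable. Then every sequent provable in
$\As$ is witnessable.
\end{theorem}

\begin{remark}[On the hypotheses]\label{rem-hyp}
\upshape We have made explicit three things that the proof in \cite{DO} uses.
\begin{enumerate}
\item[(a)] There, (Q$_1$) is displayed only for $n=1$ and $v$ empty, but the
case $({!\mathrm R})$ applies it with several premises. We use it once, in that
same instance. With the displayed form alone the theorem is false, as Appendix
A shows.
\item[(b)] (W$_0$) is not listed there, but the case of weakening picks a closed
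term which has to be in $\W$. Assuming it costs no generality, since it follows
from the conclusion of the theorem. Indeed, witnesses for $\bot \vdash A$ and
$\bot \vdash A \lto \bot$ are closed terms in $\W$ of types $\tau^+_A$ and
$\tau^+_A \to \tau^-_A$, and application gives $\tau^-_A$.
\item[(c)] The terms $\eta$, $\sqcup$, $\circ$ are closed, as they become parts
of closed witnessing terms. One may let them take the witnesses $x$ of $A$ as
further arguments; the proof below is unaffected.
\end{enumerate}
We have dropped the requirement of \cite{DO} that $z \prec^P a$ imply $P(z)$
and $\W(a)$, which is not needed.
\end{remark}

\section{Soundness}
\label{sec-sound}

\subsection{The game of a sequent}

Set aside infinitely many \emph{generic} variables of each relevant type, none
of which occurs in formulas of $\As$. A \emph{move} is a tuple of terms built
by application from generic variables and closed terms in $\W$. Write
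\[
\Phi \Vdash \varphi \quad\text{if}\quad
\At \text{ proves } {!\W(p)}, \Phi \vdash \varphi
\text{ for some tuple $p$ of generic variables.}
\]
The propositional rules of $\AL$ hold for $\Vdash$, because the hypotheses
${!\W(p)}$ can be merged by contraction and do not obstruct $({!\mathrm R})$.
If $t$ is a move with variables $p$, then ${!\W(p)} \vdash {!\W(t)}$ by (A4)
and induction on $t$. So closed moves are in $\W$, and by substitution and cut,
for every move $t$,
\begin{equation}\label{eq-sub}
\text{if $\At$ proves } {!\W(v)}, \Phi \vdash \varphi,
\text{ then } \Phi[t/v] \Vdash \varphi[t/v].
\end{equation}

\begin{definition}[Winnable sequents]
In the game of $\Gamma \vdash A$, Opponent plays a move $x$ of types
$\tau^+_\Gamma$ and Player answers with a move $a$ of types $\tau^+_A$. Then
Opponent plays $w$ of types $\tau^-_A$ and Player answers with $y$ of types
$\tau^-_\Gamma$. Player wins if $|\Gamma|^x_y \Vdash |A|^a_w$. The sequent is
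\emph{winnable} if Player can force a win, that is, if
\[
\forall x\ \exists a\ \forall w\ \exists y \quad |\Gamma|^x_y \Vdash |A|^a_w .
\]
\end{definition}

\begin{lemma}\label{lem-game}
A sequent is witnessable if and only if it is winnable.
\end{lemma}

\begin{proof}
If $\alpha$, $\gamma$ witness the sequent, then by \eqref{eq-sub} Player wins
by answering $\alpha x$ and then $\gamma x w$.

Conversely, let Opponent open with distinct generic variables $x$, and let $a$
be a winning answer. Let Opponent continue with distinct generic variables $w$
that occur neither in $x$ nor in $a$, and let $y$ be a winning answer. Then
$\At$ proves
\[
{!\W(x,w)},\ {!\W(p)},\ |\Gamma|^x_y \vdash |A|^a_w ,
\]
where $p$ lists all other generic variables involved. By (W$_0$) we can
substitute closed terms in $\W$ for $p$ and cut away ${!\W(p)}$. After this,
the variables of $a$ are among $x$, and those of $y$ are among $x,w$. Since
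$\mathrm K$ and $\mathrm S$ are in $\W$, the tuples $\lambda x.a$ and
$\lambda x,w.y$ are closed moves. Hence they are in $\W$, and they witness the
sequent.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sound}}

We show that the witnessable sequents are closed under the rules of $\AL$,
passing freely between ``witnessable'' and ``winnable'' by Lemma
\ref{lem-game}.

\medskip\noindent
\emph{Rules that keep their witnesses.} For $(\otimes\mathrm L)$,
$({\lto}\mathrm R)$ and the four quantifier rules, apply the same rule in $\At$
to the witnessing sequent of the premise. By the definition of $|\cdot|$, the
result is a witnessing sequent for the conclusion, with the same terms. For
$({\lto}\mathrm R)$ this is because
$|A|^x_{guxw} \lto |B|^{fux}_w$ is $|A \lto B|^{fu,gu}_{x,w}$. The
eigenvariable conditions persist because the terms are closed.

\medskip\noindent
\emph{Permutation and cut.} Permuting a context only permutes the components of
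the moves. Suppose that $\Gamma \vdash A$ and $\Delta, A \vdash B$ are
winnable, and that Opponent opens the game of $\Gamma,\Delta \vdash B$ with
$u,v$. The first game answers $u$ with some $a$, and the second answers $v,a$
with some $b$. Play $b$. When Opponent plays $w$, the second game answers with
some $v',y$, and the first answers $y$ with some $u'$. Play $u',v'$. This wins,
by cutting
\[
|\Gamma|^u_{u'} \Vdash |A|^a_y
\qquad\text{against}\qquad
|\Delta|^v_{v'},\ |A|^a_y \Vdash |B|^b_w .
\]

\medskip\noindent
\emph{Six basic sequents.} Player wins the following games as shown, where $*$
is an arbitrary move.
\[
\begin{array}{ll|c|c|c|c|l}
 & \text{sequent} & \text{O} & \text{P} & \text{O} & \text{P} & \text{wins by} \\ \hline
1 & \Gamma, \bot \vdash A & u & * & w & * & (\mathrm{efq}) \\
2 & \Gamma, A \vdash A & u,x & x & w & *,w & (\mathrm{wkn}) \\
3 & A, B \vdash A \otimes B & x,v & x,v & y,w & y,w & (\otimes\mathrm R) \\
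4 & A \lto B,\ A \vdash B & (f,g),x & fx & w & (x,w),\,gxw & ({\lto}\mathrm L) \\
5 & {!A} \vdash A & x & x & y & \eta y & (\mathrm C_\eta) \\
6 & {!A} \vdash {!A} \otimes {!A} & x & x,x & b,b' & b \sqcup b' & (\mathrm C_\sqcup)
\end{array}
\]
In rows 1--4 the winning condition follows from identities by the rule named.
Row 5 is (C$_\eta$) together with \eqref{eq-sub}. In row 6, (C$_\sqcup$),
\eqref{eq-sub} and weakening give
$|{!A}|^x_{b \sqcup b'} \Vdash \forall y \sqsubset b\ |A|^x_y$, and likewise
for $b'$. Apply $({!\mathrm R})$ to both, then $(\otimes\mathrm R)$ and
(con), to get
$|{!A}|^x_{b \sqcup b'} \Vdash |{!A}|^x_b \otimes |{!A}|^x_{b'}$.

Rows 1 and 2 contain (efq) and (id). The rules (wkn), $(\otimes\mathrm R)$,
$({\lto}\mathrm L)$, $({!\mathrm L})$ and (con) follow by cutting their
premises against rows 2, 3, 4, 5 and 6 respectively, and permuting. For (con),
first apply $(\otimes\mathrm L)$ to the premise.

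\medskip\noindent
\emph{Promotion.} Only $({!\mathrm R})$ is left. Let $\Gamma = B_1,\dots,B_n$,
and let $\alpha$ and $\gamma_1,\dots,\gamma_n$ witness ${!\Gamma} \vdash A$:
\[
{!\W(u)},\ {!\W(w)},\ \bigl(\,|{!B_i}|^{u_i}_{\gamma_i u w}\bigr)_{i \le n}
\vdash |A|^{\alpha u}_w .
\]
Bind $w$ by (Q$_1$), and cut away $\forall w \sqsubset c\ {!\W(w)}$ by (Q$_2$).
By \eqref{eq-sub}, for all moves $u$ and $c$,
\[
\bigl(\forall w \sqsubset c\ |{!B_i}|^{u_i}_{\gamma_i u w}\bigr)_{i \le n}
\Vdash \forall w \sqsubset c\ |A|^{\alpha u}_w .
\]
Let $d_i$ be the move $(\gamma_i u) \circ c$. By (C$_\circ$) and
\eqref{eq-sub}, the $i$th hypothesis follows from $|{!B_i}|^{u_i}_{d_i}$. These
formulas all begin with $!$, so cuts and $({!\mathrm R})$ give
$|{!\Gamma}|^u_d \Vdash |{!A}|^{\alpha u}_c$. Thus Player wins
${!\Gamma} \vdash {!A}$ by answering $u$ with $\alpha u$, and $c$ with $d$.
\qed

\section{Final Remarks}

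The proof loses no computational information. Given the terms supplied by the
hypotheses, Player's strategy is computed from the derivation, and Lemma
\ref{lem-game} recovers witnessing terms by running it against variables. The
composite terms that \cite{DO} writes out for cut and $({\lto}\mathrm L)$ arise
in this way, but they never have to be displayed or verified.

The two soundness theorems for intuitionistic logic in \cite[Section 3]{DO} are
deduced there from the statement of Theorem \ref{thm-sound}, through Girard's
translations \cite{Girard}. The present proof can therefore be used in that
deduction as it stands. We have not revisited the verification of the axioms of
arithmetic for particular parameters, which is a hypothesis of the theorem.
Lemma \ref{lem-game} applies to it too: to witness an axiom, it is enough to
win its game.

\section*{Appendix A: The one-premise form of (Q$_1$)}

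The following justifies Remark \ref{rem-hyp}(a). It is not used in the proof of
Theorem \ref{thm-sound}.

\begin{proposition}
Theorem \ref{thm-sound} fails if \textup{(Q$_1$)} is assumed only for $n=1$ and
$v$ empty, even when all the assumptions are imposed on all formulas of $\At$.
\end{proposition}

\begin{proof}
Let $\As$ have two non-computational propositional symbols $P$, $Q$ and no
non-logical axioms. Fix a classical model of the theory of finite types, and
read $\otimes$, $\lto$ and ${!\varphi}$ as $\wedge$, $\to$ and $\varphi$. Let
$\At$ consist of the sequents valid in this model under all four truth
assignments to $P$, $Q$. Take $\W$ to be true and $\bt(\tau) = \varepsilon$.
For every tuple $y$, including the empty one, put
\[
\forall y \sqsubset \varepsilon\ \varphi \ :\equiv\ \Box \forall y\, \varphi,
\qquad\text{where}\qquad
\Box \varphi \ :\equiv\ \varphi \wedge (\varphi[\bot/P] \vee \varphi[\bot/Q])
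\]
and $\vee$ is defined classically. If $P$ or $Q$ is false, then $\Box\varphi$
agrees with $\varphi$. If both are true, then $\Box\varphi$ says that $\varphi$
holds at this assignment, and also at some assignment making exactly one of
them true. Hence $\Box$ is monotone and preserves validity,
$\Box\varphi \vdash \varphi$, and $\Box\varphi \vdash \Box\Box\varphi$. These
four facts give, in order, the one-premise (Q$_1$), (Q$_2$), (C$_\eta$) and
(C$_\circ$). Condition (C$_\sqcup$) is trivial, and (W$_0$) is vacuous.

However, $\Box P$, $\Box Q$ and $\Box(P \otimes Q)$ are equivalent to $P$, $Q$
and $\bot$. So the provable sequent ${!P}, {!Q} \vdash {!(P \otimes Q)}$ has a
witnessing sequent equivalent to $P, Q \vdash \bot$, which is not valid.
\end{proof}

\end{document}
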